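\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\one}{\mathbf 1}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Dcal}{\mathcal D}
\DeclareMathOperator{\conv}{conv}
\title{The Nucleolus of Weighted $S$-$T$ Transversal Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Liu, Xiao and Fang computed the nucleolus of the $S$-$T$ transversal game under the assumption that the core is nonempty. We drop this assumption and allow directed edges, edge costs, public edges, any nondecreasing revenue function, and players who own several edges. If each player owns one edge, we compute the nucleolus in strongly polynomial time. If $\ell$ players own more than one edge, the running time grows by a factor $2^\ell$, and the base $2$ is optimal under the Strong Exponential Time Hypothesis. The problem is NP-hard already for edge capacities one and two. For the original game with an empty core, we give a combinatorial algorithm. The main tool is an exchange theorem for submodular flows whose submodular function is divisible by an integer greater than one.
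\end{abstract}

\section{Introduction}

Let the vertices of a graph be divided into two classes $S$ and $T$. An $S$-$T$ connector is a set of edges that links each vertex to some vertex of the other class. Keijsper and Schrijver~\cite{KS} determined the largest number of disjoint connectors, in a theorem that covers both spanning trees and bipartite edge covers. Liu, Xiao and Fang~\cite{LXF} turned this packing problem into the \emph{$S$-$T$ transversal game}, where the edges are the players and a coalition earns one unit for each connector it can pack. The directed counterparts of connectors are the bibranchings of Schrijver~\cite{Bibranching}, which include spanning arborescences.

In the motivating example of~\cite{LXF}, the two classes are suppliers and customers, and each connector serves one contract. In such a network a link may run in only one direction, and operating it has a cost. Some links may be open to everyone, one firm may own several links, and the price of a contract may depend on the number sold. We call the game with all these features the \emph{weighted $S$-$T$ transversal game}.

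The nucleolus~\cite{Schmeidler} is defined whether or not the core is empty. For nonempty cores, efficient algorithms are known for network strength games~\cite{BB}, matroid packing games~\cite{MP}, and $S$-$T$ transversal games~\cite{LXF}. No assumption on the core is needed for spanning connectivity games~\cite{Wiretap}, for network strength and arboricity games in the work of Ebert and Ellerbrock~\cite{EE}, or for simple flow games with public arcs~\cite{Public}. The last two papers implement Maschler's scheme~\cite{MPS} by minimizing the excess outside a linear subspace, an approach developed by K\"onemann and Toth~\cite{KT}. Ebert and Ellerbrock express this restriction by requiring a sum of labels to be nonzero. Bases and common bases of matroids with nonzero labels are studied in~\cite{Labels}. For flow games with general capacities, computing the nucleolus is NP-hard~\cite{FlowHard}.

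We compute the nucleolus of every weighted $S$-$T$ transversal game in $2^\ell$ times strongly polynomial time, where $\ell$ counts the players with more than one edge (Theorem~\ref{thm:main}). The main theorem of~\cite{LXF} treats the case of $\ell=0$, undirected edges, no costs, no public edges, linear revenue, and a nonempty core. Our general algorithm uses the ellipsoid method. For the original game we obtain more: its nucleolus is given by the formula of~\cite{LXF} on a graph with repeated edges even when the core is empty, and the same formula serves for many other revenue functions (Theorem~\ref{thm:formula}). We also show that the dependence on $\ell$ is necessary. The problem is NP-hard once a player may own two parallel edges (Theorem~\ref{thm:np}), and the base $2$ cannot be lowered unless the Strong Exponential Time Hypothesis fails (Theorem~\ref{thm:seth}).

The central task is to find a cheapest edge set that contains $j$ disjoint connectors and avoids a given label. We model these sets as submodular flows and look for a cheapest residual cycle with nonzero label. An exchange along a residual cycle can be infeasible, and the usual shortcuts do not preserve its label. We prove that every residual cycle splits into feasible exchanges if the submodular function is divisible by some $j\ge2$ (Theorem~\ref{thm:exchange}). This handles all packings of two or more connectors. Schrijver's packing theorem handles a single connector.

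\section{Preliminaries}

\subsection{Cooperative games}
We write $x(C)=\sum_{i\in C}x_i$ and denote the incidence vector of $C$ by $\chi^C$. Let $(N,v)$ be a profit game with $v(\varnothing)=0$. Its set $X_0$ of \emph{allocations} consists of the vectors $x\in\R^N$ with $x(N)=v(N)$ and $x_i\ge v(\{i\})$ for all $i$. A coalition $C$ has \emph{excess} $e(C,x)=x(C)-v(C)$. The \emph{core} consists of the allocations with no negative excess. If $X_0\ne\varnothing$, exactly one allocation lexicographically maximizes the nondecreasing list of excesses~\cite{Schmeidler}. This is the \emph{nucleolus} $\eta$. It lies in the core when the core is nonempty.

We number the programs of Maschler's scheme~\cite{MPS} as in~\cite{LXF}. Starting from $\Fcal_1=2^N$, let
\[
 (\mathrm{LP}_r)\qquad
 \varepsilon_r=\max\{\varepsilon:\ x\in X_{r-1},\ e(C,x)\ge\varepsilon\text{ for all }C\in\Fcal_r\}.
\]
Here $X_r$ is the set of optimal allocations of $(\mathrm{LP}_r)$, and $\Fcal_{r+1}$ consists of the coalitions $C$ for which $x(C)$ is not constant on $X_r$. The dimension of $X_r$ falls in each round after the first, and the scheme stops at $X_r=\{\eta\}$.

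We use one consequence of Kohlberg's criterion~\cite{Kohlberg}. Whether a vector $x$ is the nucleolus depends only on the weak order of $2^N$ by the excesses at $x$, and not otherwise on $x$ or $v$. Since $e(\varnothing,x)=0$, this order also records whether $x$ is an allocation and which players receive exactly their own value.

\subsection{The weighted \texorpdfstring{$S$-$T$}{S-T} transversal game}
Let $G=(V,E)$ be a loopless mixed graph with $n$ vertices and $m$ edges. Each edge is directed or undirected, and edges may be parallel. Let $S$ and $T$ be nonempty sets that partition $V$. A set $B\subseteq E$ is a \emph{connector} if, in $(V,B)$, every vertex of $T$ is reachable from $S$ and every vertex of $S$ can reach $T$. An edge directed from $T$ to $S$ lies in no minimal connector, so we assume there is no such edge. An edge is \emph{internal} if its ends lie in one class, and is a \emph{cross edge} otherwise.

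For $c\in\Z^E_+$, let $\nu(c)$ be the largest length of a list of connectors in which each edge $e$ occurs at most $c_e$ times. Put
\[
 \nu(F)=\nu(\chi^F),\qquad k=\nu(E),\qquad \Pcal_j=\{F\subseteq E:\nu(F)\ge j\}.
\]

\begin{theorem}[Schrijver~\cite{Bibranching}]\label{thm:schrijver}
A directed graph has $j$ disjoint connectors if and only if at least $j$ edges enter each nonempty subset of $T$ and at least $j$ edges leave each nonempty subset of $S$.
\end{theorem}

The players $i\in N$ own pairwise disjoint sets $E_i\subseteq E$. The remaining edges form the set $E_0$ of \emph{public} edges. We are given costs $w\in\Q^E_+$ and a nondecreasing revenue function $g:\{0,\ldots,k\}\to\Q$ with $g(0)=0$. The \emph{weighted $S$-$T$ transversal game} is defined by
\begin{equation}\label{eq:game}
 \pi(C)=\max\Bigl\{g(\nu(F))-w(F):F\subseteq E_0\cup\bigcup_{i\in C}E_i\Bigr\},
 \qquad v(C)=\pi(C)-\pi(\varnothing).
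\end{equation}
The function $v$ is monotone, so allocations are nonnegative. A player is \emph{large} if it owns at least two edges, and \emph{small} otherwise. Let $\ell$ be the number of large players. An edge with an integer capacity is represented by that many parallel edges with a common owner.

\subsection{Submodular flows}
A \emph{system} $\Sigma$ consists of a digraph $(U,A)$, bounds $l,u\in\Z^A$, and a submodular function $f:2^U\to\Z$ with $f(\varnothing)=f(U)=0$. For $\varphi\in\Z^A$, let $\partial\varphi\in\Z^U$ give the inflow minus the outflow at each node. We call $\varphi\in\Z^A$ a \emph{flow} if
\[
 l\le\varphi\le u,\qquad \partial\varphi(X)\le f(X)\quad(X\subseteq U).
\]
In polynomial time one can find a flow of minimum cost or decide that there is no flow~\cite[Chapter~60]{Sch}. Multiplying $l$, $u$ and $f$ by a positive integer $q$ gives the system $q\Sigma$.

Fix a flow $\varphi$. Its slack $\sigma(X)=f(X)-\partial\varphi(X)$ is nonnegative and submodular. The sets of slack zero are called \emph{tight}. They include $\varnothing$ and $U$ and are closed under union and intersection. Write $a\preceq b$ if every tight set containing the node $b$ contains the node $a$. The tight sets are then exactly the lower sets of the preorder $\preceq$, which can be computed by submodular function minimization.

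The \emph{residual digraph} $R_\varphi$ has node set $U$. It contains a forward copy of each $\alpha\in A$ with $\varphi_\alpha<u_\alpha$ and a reversed copy of each $\alpha\in A$ with $\varphi_\alpha>l_\alpha$. It also contains an \emph{exchange arc} $(b,a)$ whenever $a\preceq b$, including a loop at each node. All cycles below are directed and simple. For a cycle $\Gamma$ of $R_\varphi$, let $z_\Gamma\in\{0,\pm1\}^A$ count forward copies positively and reversed copies negatively. If $(b_i,a_i)$, $i\in I$, are the exchange arcs of $\Gamma$, then
\begin{equation}\label{eq:boundary}
 \partial z_\Gamma=\sum_{i\in I}\bigl(\chi^{\{b_i\}}-\chi^{\{a_i\}}\bigr).
\end{equation}
The next lemma records two standard facts.

\begin{lemma}\label{lem:residual}
Let $\varphi$ be a flow of $\Sigma$.
\begin{enumerate}
 \item If $\Gamma$ is a cycle of $R_\varphi$ and $q\ge|U|$, then $q\varphi+z_\Gamma$ is a flow of $q\Sigma$.
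 \item If $q\ge1$ and $\psi$ is a flow of $q\Sigma$, then $\psi-q\varphi$ is a sum of vectors $z_\Gamma$ for cycles $\Gamma$ of $R_\varphi$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the first statement the bounds follow from the definition of $R_\varphi$. By~\eqref{eq:boundary}, $\partial z_\Gamma(X)$ is at most the number of exchange arcs of $\Gamma$ leaving $X$. This number is zero if $X$ is tight, and is at most $|U|\le q\sigma(X)$ otherwise.

For the second statement put $z=\psi-q\varphi$. Send $|z_\alpha|$ units along the forward or reversed copy of $\alpha$, according to the sign of $z_\alpha$. The required copies exist by the bounds on $\psi$. A set $X$ that no exchange arc leaves is tight, so $\partial z(X)\le0$. The transshipment theorem~\cite[Corollary~11.2f]{Sch} therefore gives nonnegative integer values on the exchange arcs with net outflow $\partial z$. Together these values form an integer circulation in $R_\varphi$, which decomposes into cycles.
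\end{proof}

\section{Exchanges in divisible systems}\label{sec:exchange}

Call a system \emph{divisible} if some integer $j\ge2$ divides every value of $f$. No condition is placed on the bounds $l$ and $u$. We need a known fact about digraph colouring~\cite{NL,MSW}, and we include a short proof.

\begin{lemma}\label{lem:colour}
If a loopless digraph has no cycle of even length, then its vertices can be divided into two classes that induce acyclic digraphs.
\end{lemma}
\begin{proof}
We use induction on the number of arcs. Delete an arc $(a,b)$ and take two acyclic classes for the remaining digraph. We are done if they separate $a$ from $b$, so suppose they do not. The arcs between the classes form an acyclic digraph, since a cycle of such arcs is even. Along these arcs, one of $a,b$ cannot reach the other. Let $X$ be the set of vertices it reaches, itself included, and move each vertex of $X$ to the other class. Every arc leaving $X$ now joins different classes. A cycle within a new class would thus lie inside $X$ or outside $X$, and hence within an old class. The new classes are therefore acyclic, and they separate $a$ from $b$.
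\end{proof}

\begin{theorem}\label{thm:exchange}
Let $\varphi$ be a flow of a divisible system, and let $\Gamma$ be a cycle of $R_\varphi$. Then there are flows $\varphi_1,\ldots,\varphi_t$ of the same system with
\[
 z_\Gamma=\sum_{i=1}^t(\varphi_i-\varphi).
\]
\end{theorem}
\begin{proof}
Let $j\ge2$ divide $f$. We use induction on the length of $\Gamma$. Let $(b_i,a_i)$, $i\in I$, be its exchange arcs. Form a digraph $D$ on $I$ with an arc from $i$ to $i'\ne i$ whenever $a_{i'}\preceq b_i$.

Suppose $D$ has an even cycle. For each arc $(i,i')$ of this cycle, replace $(b_i,a_i)$ in $\Gamma$ by the exchange arc $(b_i,a_{i'})$. This composes the successor permutation of $\Gamma$ with a cyclic permutation of even length, and so changes its sign. The resulting arcs therefore form at least two disjoint cycles. These cycles are shorter than $\Gamma$ and their vectors sum to $z_\Gamma$, so induction applies.

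Now suppose $D$ has no even cycle. We show that $\varphi+z_\Gamma$ is itself a flow. It satisfies the bounds by the definition of $R_\varphi$. Fix $Z\subseteq U$ and put $I_Z=\{i\in I:b_i\in Z,\ a_i\notin Z\}$. By~\eqref{eq:boundary} it suffices to prove
\begin{equation}\label{eq:goal}
 \sigma(Z)\ge|I_Z|.
\end{equation}

Consider the intervals $K_i=\{a\in U:a_i\preceq a\preceq b_i\}$. They are pairwise disjoint, since a node of $K_i\cap K_{i'}$ would give a cycle of length two in $D$. Each is a union of \emph{blocks}, by which we mean equivalence classes of $\preceq$. Put
\[
 I_0=\{i\in I_Z:\partial\varphi(Z\cap K_i)\equiv0\pmod j\},\qquad I_1=I_Z\setminus I_0.
\]
Lemma~\ref{lem:colour} gives $J\subseteq I_0$ such that $D[J]$ is acyclic and $2|J|\ge|I_0|$.

Partition $U$ into \emph{layers}, namely the intervals $K_i$ with $i\in J$ and the blocks outside these intervals. Draw an arc from a layer $L$ to a different layer $L'$ if $a\preceq b$ for some $a\in L'$ and $b\in L$. We claim that these arcs form no cycle. The blocks are partially ordered, so a cycle would visit some $K_i$ with $i\in J$. If $K_{i'}$ is the next such interval on the cycle, then $a_{i'}\preceq b_i$, and all blocks visited in between lie between $a_{i'}$ and $b_i$. If $i'=i$, there is at least one such block and it lies in $K_i$, which is impossible. Hence the intervals visited give a cycle in $D[J]$, a contradiction.

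We can thus order the layers as $L_1,\ldots,L_p$ so that each $X_r=L_1\cup\dots\cup L_r$ is a lower set and hence tight. Set $X_0=\varnothing$ and
\[
 \sigma_r=\sigma\bigl(X_{r-1}\cup(Z\cap L_r)\bigr)\ge0.
\]
Submodularity, applied to $Z\cap X_r$ and $X_{r-1}$, gives $\sigma(Z\cap X_r)\ge\sigma(Z\cap X_{r-1})+\sigma_r$. Summing yields $\sigma(Z)\ge\sum_r\sigma_r$. Since $j$ divides $f$ and $X_{r-1}$ is tight, we also have
\begin{equation}\label{eq:residue}
 \sigma_r\equiv-\partial\varphi(Z\cap L_r)\pmod j.
\end{equation}

For $i\in I_1$, the interval $K_i$ is a union of layers. One of them has a nonzero residue in~\eqref{eq:residue}, and so has $\sigma_r\ge1$. For $i\in J$, the interval $K_i$ is a single layer $L_r$. The set $X_{r-1}\cup(Z\cap L_r)$ contains $b_i$ but not $a_i$, so it is not tight. Thus $\sigma_r$ is a positive multiple of $j$. The intervals are disjoint, and we conclude that
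\[
 \sigma(Z)\ge|I_1|+j|J|\ge|I_1|+|I_0|.
\]
This is~\eqref{eq:goal}.
\end{proof}

\begin{example}
The familiar example on $K_4$ shows that divisibility cannot be omitted. Intersect the graphic matroid with the partition matroid that allows one edge from each perfect matching. The common bases are the four stars $B_0,\ldots,B_3$, and they are the flows of a system. Since $\one=\frac12\sum_i\chi^{B_i}$, the vector $\one$ is a flow of the doubled system. By Lemma~\ref{lem:residual}, $\one-2\chi^{B_0}$ is a sum of cycle vectors at $B_0$. Its unique expression in the three vectors $\chi^{B_i}-\chi^{B_0}$ has all coefficients equal to $\frac12$.
\end{example}

\section{Connector packings with a forbidden label}\label{sec:labels}

\subsection{Packings as flows}
Like Keijsper and Schrijver~\cite{KS}, we pass from connectors to bibranchings by orienting edges. An undirected internal edge \emph{can serve} either of its ends. A directed edge inside $T$ can serve its head, and a directed edge inside $S$ can serve its tail.

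For an integer $j\ge0$, define a system $\Sigma_j$. Its nodes are the vertices of $G$, a ground node $o$, and two nodes $e',e''$ for each internal edge $e$. Its arcs are as follows.
\begin{enumerate}
 \item A cross edge with ends $s\in S$ and $t\in T$ has a \emph{principal} arc $(s,t)$.
 \item An edge $e$ inside $T$ has a principal arc $(e',e'')$, a return arc $(e'',e')$, and a service arc $(e'',t)$ for each end $t$ that it can serve.
 \item An edge $e$ inside $S$ has a principal arc $(e'',e')$, a return arc $(e',e'')$, and a service arc $(s,e'')$ for each end $s$ that it can serve.
 \item There are ground arcs $(o,s)$ for $s\in S$ and $(t,o)$ for $t\in T$.
\end{enumerate}
Ground arcs have bounds $j$ and $m$. All other arcs have bounds $0$ and $1$. Let $\operatorname{rk}$ be the rank function of the graphic matroid of $G$, with directions ignored, and put
\[
 f(X)=\begin{cases}
 j\operatorname{rk}\{e\text{ inside }S:e'\in X\},&o\notin X,\\
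 j\operatorname{rk}\{e\text{ inside }T:e'\notin X\},&o\in X.
 \end{cases}
\]
This function is submodular. If $o\notin X$ and $o\in Y$, then $f(X\cap Y)\le f(X)$ and $f(X\cup Y)\le f(Y)$. The other cases follow from submodularity of the rank. The system $\Sigma_j$ is divisible whenever $j\ne1$. For a vector $\psi$ on the arcs, let $\bar\psi\in\Z^E$ be its restriction to the principal arcs.

\begin{lemma}\label{lem:model}
Let $q\ge1$ and $c\in\Z^E$. There is a flow $\psi$ of $q\Sigma_j$ with $\bar\psi=c$ if and only if
\begin{equation}\label{eq:multiple}
 0\le c\le q\one\qquad\text{and}\qquad\nu(c)\ge qj.
\end{equation}
\end{lemma}
\begin{proof}
Let $\psi$ satisfy the bounds, and let $\tau_e$ be its total on the service arcs of an internal edge $e$. The inequalities $\partial\psi(X)\le qf(X)$ for singletons and their complements force conservation at the nodes of $V$ and the nodes $e''$. Given conservation, $\partial\psi(e')=\tau_e$ for $e$ inside $S$ and $\partial\psi(e')=-\tau_e$ for $e$ inside $T$. Since $\tau\ge0$, the remaining inequalities are equivalent to
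\begin{equation}\label{eq:forests}
 \tau(F)\le qj\operatorname{rk}(F)\quad\text{for every set $F$ of edges inside one class}.
\end{equation}

Let $\psi$ be a flow with $\bar\psi=c$, and replace each edge $e$ by $c_e$ copies. Direct the cross copies from $S$ to $T$. For each service arc $\alpha$ of $e$, direct $\psi_\alpha$ copies of $e$ into the served vertex if it lies in $T$, and out of it if it lies in $S$. There are enough copies because $\tau_e\le c_e$. Discard the other internal copies. By the bounds on the ground arcs, each vertex of $T$ is entered by at least $qj$ copies. By~\eqref{eq:forests}, a nonempty set $W\subseteq T$ contains at most $qj(|W|-1)$ copies. Hence at least $qj$ copies enter $W$. The argument for $S$ is symmetric, and Theorem~\ref{thm:schrijver} gives $\nu(c)\ge qj$.

Conversely, assume~\eqref{eq:multiple} and take $qj$ connectors within the capacities $c$. In each connector, choose for every $t\in T$ the last edge of a shortest path from $S$ to $t$, and for every $s\in S$ the first edge of a shortest path from $s$ to $T$. The internal edges chosen in one connector are distinct and form a forest. Give each service arc the number of connectors in which its edge is chosen for its vertex. Then~\eqref{eq:forests} holds and $\tau_e\le c_e$. Put $c$ on the principal arcs and determine the return and ground arcs by conservation. Each vertex made $qj$ choices, so its ground arc carries between $qj$ and $qm$ units. This gives the required flow.
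\end{proof}

In particular, the flows of $\Sigma_j$ restrict to exactly the incidence vectors of the members of $\Pcal_j$.

\begin{proposition}\label{prop:split}
Let $\varphi$ be a flow of $\Sigma_j$ with $\bar\varphi=\chi^F$. Each of the following vectors is a sum of vectors $\chi^{F'}-\chi^F$ with $F'\in\Pcal_j$.
\begin{enumerate}
 \item The vector $\bar z_\Gamma$, for any cycle $\Gamma$ of $R_\varphi$.
 \item The vector $c-q\chi^F$, for any $q\ge1$ and any $c\in\Z^E$ satisfying~\eqref{eq:multiple}.
\end{enumerate}
\end{proposition}
\begin{proof}
For $j\ne1$ the first statement follows from Theorem~\ref{thm:exchange}. Let $j=1$. For large $q$, Lemmas~\ref{lem:residual} and~\ref{lem:model} show that $c=q\chi^F+\bar z_\Gamma$ satisfies~\eqref{eq:multiple}. Take connectors $F_1,\ldots,F_q$ within the capacities $c$. As $c\le q\one$, we can enlarge them until each edge $e$ lies in exactly $c_e$ of them. Then $\bar z_\Gamma=\sum_i(\chi^{F_i}-\chi^F)$.

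For the second statement, Lemma~\ref{lem:model} gives a flow $\psi$ of $q\Sigma_j$ with $\bar\psi=c$. Decompose $\psi-q\varphi$ by Lemma~\ref{lem:residual} and apply the first statement to each cycle.
\end{proof}

\subsection{Cycles with nonzero label}

Residual cycles with nonzero label are used for common bases in~\cite{Labels}. Proposition~\ref{prop:split} shows that for connector packings they determine the exact optimum under arbitrary weights.

\begin{theorem}\label{thm:label}
Given $G$, an integer $j\ge0$, weights $w\in\Q^E$, labels $\gamma\in\Z^E$ and $\beta\in\Z$, one can find in polynomial time a set of minimum weight in $\{F\in\Pcal_j:\gamma(F)\ne\beta\}$, or decide that this family is empty.
\end{theorem}
\begin{proof}
It suffices to compute the minimum weight. Indeed, scale $w$ to integers and replace the weight $w_e$ of the $i$th edge by $2^mw_e+2^{i-1}$. The new minimum, taken modulo $2^m$, encodes an optimal set.

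Find a flow $\varphi$ of $\Sigma_j$ minimizing $w^\top\bar\varphi$. If there is none, then $\Pcal_j$ is empty. Otherwise $\bar\varphi=\chi^F$ for a set $F$ of minimum weight in $\Pcal_j$. We may assume $\gamma(F)=\beta$. In $R_\varphi$, give the forward copy of the principal arc of $e$ weight $w_e$ and label $\gamma_e$, and give the reversed copy their negatives. All other arcs have weight and label zero.

By Proposition~\ref{prop:split}, a cycle has weight $\sum_i(w(F_i)-w(F))$ and label $\sum_i(\gamma(F_i)-\beta)$ for some $F_i\in\Pcal_j$. Every term of the first sum is nonnegative. Thus no cycle has negative weight. If the label is nonzero, then some $F_i$ has $\gamma(F_i)\ne\beta$, and $w(F_i)-w(F)$ is at most the weight of the cycle. Conversely, let $F'\in\Pcal_j$ have $\gamma(F')\ne\beta$. By Lemmas~\ref{lem:residual} and~\ref{lem:model}, $\chi^{F'}-\chi^F$ is a sum of vectors $\bar z_\Gamma$. One of these cycles has nonzero label, and its weight is at most $w(F')-w(F)$. The required minimum is therefore $w(F)$ plus the least weight of a cycle with nonzero label. Allowing closed walks does not change this least weight.

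For each ordered pair of nodes $a,b$, fix a shortest path $P_{a,b}$ from $a$ to $b$ if there is one, with $P_{a,a}$ trivial. Consider the polynomially many closed walks $P_{a,b}P_{b,a}$ and $P_{a,b}\,\alpha\,P_{b',a}$, where $\alpha$ is an arc from $b$ to $b'$. Let a cycle with nonzero label have nodes $a=b_0,b_1,\ldots,b_p=a$ and arcs $\alpha_1,\ldots,\alpha_p$. Its label equals
\[
 \sum_{i=1}^p\gamma(P_{a,b_{i-1}}\,\alpha_i\,P_{b_i,a})-\sum_{i=1}^{p-1}\gamma(P_{a,b_i}P_{b_i,a}).
\]
So one of these walks has nonzero label, and none of them is heavier than the cycle. Inspecting all the listed walks gives the least weight, or shows that no cycle has nonzero label.
\end{proof}

\section{The nucleolus}\label{sec:nucleolus}

\subsection{The weighted game}

By Lemma~\ref{lem:model}, the number $k$ and each value $v(C)$ can be found by minimum cost flow computations. In particular, we can test whether the game has an allocation. We assume from now on that it has one.

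\begin{lemma}\label{lem:oracle}
Given $x\in\Q^N_+$ and a nonzero vector $\gamma\in\Z^N$, a coalition minimizing $e(C,x)$ subject to $\gamma(C)\ne0$ can be found in time $2^\ell$ times a polynomial in the input length.
\end{lemma}
\begin{proof}
Let $Q$ range over the coalitions with at most one small player. There are at most $2^\ell(|N|+1)$ of them. Obtain $E(Q)$ from $E$ by deleting the edges of the large players outside $Q$. For $F\subseteq E(Q)$, let $C(Q,F)$ consist of $Q$ and the owners of the edges of $F$. Each of these owners outside $Q$ has just one edge. Hence, for fixed $Q$, both $x(C(Q,F))$ and $\gamma(C(Q,F))$ are affine functions of $\chi^F$. Applying Theorem~\ref{thm:label} for each $Q$ and each $j\le k$, we minimize
\begin{equation}\label{eq:triple}
 x(C(Q,F))+w(F)-g(j)+\pi(\varnothing)
\end{equation}
over all triples $(Q,j,F)$ with $F\subseteq E(Q)$, $\nu(F)\ge j$ and $\gamma(C(Q,F))\ne0$. By~\eqref{eq:game}, the quantity~\eqref{eq:triple} is at least the excess of $C(Q,F)$.

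Conversely, let $\gamma(C)\ne0$, let $F$ attain $\pi(C)$, and put $j=\nu(F)$. Let $Q$ consist of the large players of $C$, so that $C(Q,F)\subseteq C$. If $\gamma(C(Q,F))=0$, some player in $C\setminus C(Q,F)$ has a nonzero label. This player is small, and we add it to $Q$. In either case the triple is admissible, and~\eqref{eq:triple} is at most $e(C,x)$ because $x\ge0$. An optimal triple therefore gives an optimal coalition.
\end{proof}

The next lemma will remove the dependence on the size of the numbers. Fix the graph and the owners, and collect the data in the vector $\theta=(w,g(1),\ldots,g(k))\in\Q^d$, where $d=m+k$. Put $p=|N|$ and $K=2d(p+1)!+1$. Call $\theta'\in\Q^d$ \emph{equivalent} to $\theta$ if $b^\top\theta'$ and $b^\top\theta$ have the same sign for all $b\in\Z^d$ with $\|b\|_1<K$. Such a vector again consists of nonnegative costs and a nondecreasing revenue function.

\begin{lemma}\label{lem:linear}
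There is a matrix $\Lambda$ such that the game with data $\theta'$ has nucleolus $\Lambda\theta'$ for every $\theta'$ equivalent to $\theta$.
\end{lemma}
\begin{proof}
Equivalent data have the same maximizers in~\eqref{eq:game}. Hence there are vectors $b_C\in\{0,\pm1\}^d$ such that $C$ has value $b_C^\top\theta'$ for all these data. Let $\eta$ be the nucleolus for $\theta$. For each pair of coalitions $C,C'$ with equal excess at $\eta$, consider the equation
\[
 x(C)-x(C')=(b_C-b_{C'})^\top\theta.
\]
A solution of these equations close to $\eta$ orders the coalitions as $\eta$ does, and so is the nucleolus by Kohlberg's criterion. Thus $\eta$ is the only solution. Cramer's rule, applied to $p$ independent equations, gives $\eta=\Lambda\theta$ and a positive integer $\Delta\le p!$ such that $\Delta\Lambda$ has integer entries of absolute value at most $2\cdot p!$.

In the game with data $\theta'$, take the difference of two excesses at $\Lambda\theta'$ and multiply it by $\Delta$. The result is a linear form in $\theta'$ with integer coefficients of absolute value at most $2(p+1)!$. Its sign is the same at $\theta'$ as at $\theta$. So $\Lambda\theta'$ orders the coalitions as $\eta$ does, and Kohlberg's criterion completes the proof.
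\end{proof}

\begin{theorem}\label{thm:main}
The nucleolus of a weighted $S$-$T$ transversal game can be computed with $2^\ell(n+m+|N|)^{O(1)}$ arithmetic operations on numbers of polynomial length, whether or not the core is empty. In particular, the algorithm is strongly polynomial if each player owns one edge.
\end{theorem}
\begin{proof}
We first allow the running time to depend polynomially on the length of $\theta$, following~\cite{KT,EE,Public}. The constraints of $(\mathrm{LP}_r)$ are $x\in X_0$, the inequalities $e(C,x)\ge\varepsilon_s$ for $C\in\Fcal_s$ and $s<r$, and the inequalities $e(C,x)\ge\varepsilon$ for $C\in\Fcal_r$. For $s\ge2$, keep an integer basis of the linear space parallel to $X_{s-1}$. A coalition $C$ lies in $\Fcal_s$ exactly when $\gamma(C)\ne0$ for some basis vector $\gamma$. For $s=1$, use $\gamma=\one$ and check the empty coalition directly. Once $x\in X_0$ has been checked, we have $x\ge0$, and Lemma~\ref{lem:oracle} separates all the other constraints.

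The lengths of the numbers are bounded by one polynomial for all rounds. Each of the linear spaces is the kernel of a matrix with entries $0$ and $1$, so its reduced echelon basis has polynomial length. The vector $(\varepsilon_1,\ldots,\varepsilon_r)$ is the lexicographic maximum of $\zeta$ over the polyhedron
\[
 \{(x,\zeta):x\in X_0,\ e(C,x)\ge\zeta_s\text{ for }C\in\Fcal_s,\ s\le r\}.
\]
It is thus part of a vertex of this polyhedron and has polynomial length. The ellipsoid method~\cite[Chapter~6]{GLS} now finds $\varepsilon_r$ and the affine hull of $X_r$ with polynomially many separation calls. After at most $p$ rounds it gives $\eta$.

To remove the dependence on the length of $\theta$, we may assume $\theta\ne0$. The decomposition of Frank and Tardos~\cite[Section~3]{FT} finds integer vectors $\theta_1,\ldots,\theta_r$, with $r\le d$, that have the following properties. Their span contains $\theta$. For each integer vector $b$ with $\|b\|_1<K$, the sign of $b^\top\theta$ is that of the first nonzero term of $b^\top\theta_1,\ldots,b^\top\theta_r$, or zero if all terms vanish. The number of arithmetic operations and the lengths of the $\theta_i$ are polynomial in $d$ and $\log K$.

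For every integer $t>K\max_i\|\theta_i\|_\infty$, the vector $\theta(t)=\sum_it^{r-i}\theta_i$ is therefore equivalent to $\theta$. Take the $r$ smallest such integers. The corresponding vectors have length polynomial in $d$ and $p$, so the first part of the proof computes their nucleoli within the stated bound. By the Vandermonde determinant their span contains $\theta$, and Gaussian elimination expresses $\theta$ as a linear combination of them. By Lemma~\ref{lem:linear}, the same combination of their nucleoli is $\eta$.
\end{proof}

\subsection{Undirected games without costs}

In this subsection $G$ is undirected, $w=0$, and the players are the individual edges. Thus $v(C)=g(\nu(C))$ for $C\subseteq E$. Assume $n\ge3$ and $g(k)>0$. The allocations are then the vectors $x\ge0$ with $x(E)=g(k)$. The choice $g(j)=j$ gives the \emph{original game} of~\cite{LXF}. Put
\[
 \rho=\min\{y(E):y\ge0,\ y(B)\ge1\text{ for all }B\in\Pcal_1\},\qquad
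 \Dcal=\conv\{\chi^B:B\in\Pcal_1\}+\R^E_+,
\]
and let $Y^*$ be the set of vectors $y$ attaining $\rho$. Linear programming duality gives $\one\in\rho\Dcal$. For $c\in\Z^E_+$ and $j\ge1$, the capacitated packing theorem~\cite[Theorem~2]{KS} shows that $\nu(c)\ge j$ exactly when $c\in j\Dcal$. In particular, $k=\lfloor\rho\rfloor$.

We use the following results of~\cite[Section~3 and Theorem~5.6]{LXF}. The core of the original game is nonempty exactly when $\rho$ is an integer. In that case the core equals $Y^*$, its members pay parallel edges equally, and a combinatorial algorithm finds the nucleolus in polynomial time. If the core has more than one point, then $(\mathrm{LP}_2)$ has a unique optimal allocation. It pays each edge in proportion to a sum of two longest path lengths in acyclic digraphs.

The denominator of $\rho$ is less than $n$, and $\rho$ is found by two strength computations~\cite{KS,LXF}. Choose an integer $q$ with $2\le q\le n$ and $q\rho\in\Z$. Let $G^q$ contain $q$ copies of each edge of $G$, each copy being a separate player. The original game on $G^q$ has a nonempty core. Recording the common payoff to the copies of each edge identifies this core with $Y^*$. Let $y^\circ\in Y^*$ correspond to its nucleolus.

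Put $\lambda=g(k)/\rho$ and $\mu=\max_{0\le j\le k}(g(j)-\lambda j)$. We consider revenue functions such that
\begin{equation}\label{eq:revenue}
 g(j)\ge\lambda j\quad\text{for some integer $j$ with }0<j<\rho.
\end{equation}
If $\rho$ is not an integer, every $g$ satisfies~\eqref{eq:revenue} with $j=k$. If $\rho>1$, every concave $g$ satisfies it with $j=1$. Let $\mathcal Z$ consist of the vectors $z\in\Z^E$ for which $y^\top z$ is nonnegative and not constant on $Y^*$, and put $\Phi(y)=\inf_{z\in\mathcal Z}y^\top z$. The function $\Phi$ does not depend on $g$. The next lemma extends the use of integer directions in~\cite[Lemma~5.2]{LXF}.

\begin{lemma}\label{lem:second}
If~\eqref{eq:revenue} holds, then $\varepsilon_1=-\mu$ and $X_1=\lambda Y^*$. If in addition $Y^*$ has more than one point, then
\[
 \min_{C\in\Fcal_2}e(C,\lambda y)=\lambda\Phi(y)-\mu\qquad(y\in Y^*).
\]
\end{lemma}
\begin{proof}
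The difference $g(j)-\lambda j$ vanishes at $j=0$, and at $j=\rho$ if $\rho$ is an integer. By~\eqref{eq:revenue}, we can fix $j$ with $0<j<\rho$ and $g(j)=\lambda j+\mu$. Put $P=j\Dcal\cap[0,1]^E$ and $z_0=(j/\rho)\one$. The point $z_0$ lies in $P$ and in the interior of the cube. Clearing the denominators of a rational point of $P$ gives a vector satisfying~\eqref{eq:multiple}. By Proposition~\ref{prop:split}, a set minimizing a linear function over $\Pcal_j$ therefore also minimizes it over $P$. Hence $P=\conv\{\chi^F:F\in\Pcal_j\}$.

If $x\ne0$ is minimized over $j\Dcal$ at $z_0$, then $x\ge0$ and $x(B)\ge x(E)/\rho$ for every connector $B$. Thus $\rho x/x(E)\in Y^*$. We use this observation twice.

For $y\in Y^*$, each coalition satisfies $e(C,\lambda y)\ge\lambda\nu(C)-g(\nu(C))\ge-\mu$. Conversely, suppose all excesses at an allocation $x$ are at least $\varepsilon$, where $\varepsilon\ge-\mu$. Then $x$ is at least $\lambda j+\mu+\varepsilon$ on $\Pcal_j$, and hence on $P$. Since $x^\top z_0=\lambda j$, we get $\varepsilon=-\mu$, and $z_0$ minimizes $x$ over $P$. As $z_0$ is interior to the cube, it minimizes $x$ over $j\Dcal$. So $x\in\lambda Y^*$, which proves the first assertion.

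Fix a set $F\in\Pcal_j$ with positive coefficient in a convex representation of $z_0$. Then $y(F)=j$ for all $y\in Y^*$. If $B$ is one of $j$ disjoint connectors in $F$, then $y(B)=1$ for all $y\in Y^*$. For $C\in\Fcal_2$, the vector $z=\chi^C-\nu(C)\chi^B$ thus belongs to $\mathcal Z$, and
\[
 e(C,\lambda y)=\lambda y^\top z+\lambda\nu(C)-g(\nu(C))\ge\lambda\Phi(y)-\mu.
\]

For the reverse inequality let $z\in\mathcal Z$. The observation above and Farkas' lemma show that $z_0+z/t\in P$ for all large $t$. Choose such an integer $t$ with $tz_0\in\Z^E$. Proposition~\ref{prop:split} gives sets $F_i\in\Pcal_j$ with $tz_0+z-t\chi^F=\sum_i(\chi^{F_i}-\chi^F)$. Hence
\[
 y^\top z=\sum_i\bigl(y(F_i)-j\bigr)\qquad(y\in Y^*).
\]
All terms are nonnegative on $Y^*$, and one of them is not constant. For this term, $F_i\in\Fcal_2$ and $e(F_i,\lambda y)\le\lambda y(F_i)-g(j)\le\lambda y^\top z-\mu$.
\end{proof}

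\begin{theorem}\label{thm:formula}
If~\eqref{eq:revenue} holds, then Maschler's scheme stops after at most two programs and
\[
 \eta=\frac{g(k)}{\rho}\,y^\circ.
\]
In particular, the nucleolus of the original game is found by a combinatorial algorithm in polynomial time also when the core is empty.
\end{theorem}
\begin{proof}
If $Y^*=\{y^\circ\}$, then $X_1=\{\lambda y^\circ\}$. Otherwise Lemma~\ref{lem:second} shows that $X_2$ is $\lambda$ times the set of maximizers of $\Phi$ on $Y^*$. The lemma also applies to the original game on $G^q$, because $q\rho\ge2$. Summing over copies maps the integer vectors on the edges of $G^q$ onto $\Z^E$ and preserves inner products with $Y^*$. The two games therefore have the same function $\Phi$. By~\cite[Theorem~5.6]{LXF}, its only maximizer is $y^\circ$.
\end{proof}

\begin{example}
Let $S$ and $T$ induce two copies of $K_4$, joined by a perfect matching. Contracting either class gives $K_5$, whose strength $5/2$ is attained only by the partition into singletons. So $\rho=5/2$, $k=2$, and the original game has an empty core. By~\cite[Section~2.3]{LXF}, $Y^*$ is the segment between the two vectors that put $1/4$ on the ten edges of one $K_5$. By symmetry $y^\circ$ is its midpoint. The nucleolus pays $1/10$ to each internal edge and $1/5$ to each cross edge. Every other revenue function gives the same proportions.
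\end{example}

\section{Players with several edges}\label{sec:hardness}

In this section all edges are undirected cross edges, there are no costs or public edges, and $g(j)=j$. For a vertex $a$, let $d_a(C)$ count the edges at $a$ owned by members of $C$. Theorem~\ref{thm:schrijver} gives $v(C)=\min_ad_a(C)$. Let $W$ be the set of vertices of degree $k$. For $a\in W$ the additive function $d_a$ is a core allocation, so the core is nonempty. Call a coalition $C$ \emph{level} if $d_a(C)=v(C)$ for all $a\in W$.

\begin{lemma}\label{lem:positive}
Let $z\in\R^N$ satisfy $z(N)=0$ and $z(C)\ge0$ for every level coalition $C$. If $z(C_0)>0$, then $e(C_0,\eta)>0$.
\end{lemma}
\begin{proof}
The average $\bar x$ of the allocations $d_a$, $a\in W$, lies in the core and has zero excess exactly at the level coalitions. For small $\delta>0$, the vector $x=\bar x+\delta z$ lies in the core and has $e(C_0,x)>0$. If $e(C_0,\eta)=0$, the core allocation $(x+\eta)/2$ has fewer zero excesses than $\eta$. This contradicts the definition of the nucleolus.
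\end{proof}

\begin{theorem}\label{thm:np}
Computing the nucleolus is NP-hard, even if $G$ is bipartite with maximum degree five, the core is nonempty, and each player owns one edge or two parallel edges.
\end{theorem}
\begin{proof}
We reduce from not-all-equal 3-satisfiability~\cite{Schaefer}. Add a variable $\xi_0$, and replace each triple of literals $l_1,l_2,l_3$ by the clauses
\[
 \neg\xi_0\vee l_1\vee l_2\vee l_3\qquad\text{and}\qquad\neg\xi_0\vee\neg l_1\vee\neg l_2\vee\neg l_3.
\]
The resulting formula $\Psi$ holds whenever $\xi_0$ is false. When $\xi_0$ is true, it holds exactly for the solutions of the given instance.

A \emph{link} is a single edge or a pair of parallel edges, and each link is a player. For each variable, take a cycle of links whose vertices alternate between $S$ and $T$. Call its two perfect matchings \emph{true} and \emph{false}. For each positive occurrence of the variable in $\Psi$, select a link of the true matching. For each negative occurrence, select a link of the false matching. Make the cycle long enough that the selected links are pairwise disjoint and miss some vertex. Selected links are single, and all other cycle links are double.

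For each clause, add vertices $s^*\in S$ and $t^*\in T$ joined by a single \emph{clause link}. For each of its four occurrences, with selected link $st$ and $s\in S$, add the single links $st^*$ and $s^*t$. We say that these two links are \emph{attached} to $st$. Cycle vertices have degree four and clause vertices have degree five. So $k=4$, and $W$ consists of the cycle vertices.

For a truth assignment $\alpha$, let $C_\alpha$ contain the matching given by $\alpha$ on each cycle, the links attached to these matchings, and all clause links. Its degree is two at each cycle vertex. At a clause vertex its degree is one plus the number of true literals. Thus $v(C_\alpha)\le2$, with equality exactly when $\alpha$ satisfies $\Psi$. Let $C_0$ belong to the assignment in which all variables are false. We show that the instance has a solution if and only if $\eta(C_0)=2$.

Suppose there is a solution. With $\xi_0$ true, take this solution and its complement. With $\xi_0$ false, set the other variables all false or all true. These four assignments satisfy $\Psi$, and each player other than a clause link lies in exactly two of their coalitions. A clause link receives zero in the core, since deleting it leaves the value four. The four excesses at $\eta$ therefore sum to $2\cdot4-4\cdot2=0$. All of them vanish, and $\eta(C_0)=2$.

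Suppose there is no solution. Take a vertex with two double links on the cycle of $\xi_0$. Let $z$ be $1$ on its false link, $-1$ on its true link, and zero elsewhere. This vertex shows that a level coalition $C$ has value $0$, $2$ or $4$, and that $z(C)=0$ if the value is $0$ or $4$. If $v(C)=2$, then at each cycle vertex $C$ consists of one double link or of both single links. Hence $C$ agrees with some $C_\alpha$ outside the clause links. This $\alpha$ satisfies $\Psi$, so $\xi_0$ is false and $z(C)=1$. Since $z(C_0)=1$, Lemma~\ref{lem:positive} gives $\eta(C_0)>2$.
\end{proof}

\begin{theorem}\label{thm:seth}
Assume the Strong Exponential Time Hypothesis, and let $0<\delta<1$. The nucleolus cannot be computed in time $(2-\delta)^\ell(n+m+|N|)^{O(1)}$, even if $|S|=1$ and the core is nonempty.
\end{theorem}
\begin{proof}
Let $\mathcal H$ be a family of nonempty subsets of a set $X$ of size $p$, and let $0\le b\le p$. The hitting set problem asks whether some $b$ elements of $X$ meet every member of $\mathcal H$. Under the hypothesis, it cannot be solved in time $(2-\delta)^p$ times a polynomial~\cite{Cygan}. By adding an unused element we may assume that $p$ is even.

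Take $N=X\cup\{i_1,i_1',i_2,i_2'\}$, so that $\ell\le p+4$, and put $\kappa=p+b$. Let $S$ be a single vertex. Any additive function on $N$ with nonnegative integer coefficients is $d_t$ for a vertex $t\in T$ joined to $S$ by suitably owned parallel edges. Let $T$ have one vertex for each of the functions
\begin{gather*}
 \kappa|C\cap\{i_1,i_1'\}|,\qquad \kappa|C\cap\{i_2,i_2'\}|,\qquad
 |C\cap X|+\tfrac p2|C\cap\{i_1,i_2\}|+b|C\cap\{i_1',i_2'\}|,\\
 \kappa|C\cap(H\cup\{i_1',i_2'\})|\quad(H\in\mathcal H).
\end{gather*}
Then $k=2\kappa$, and $W$ consists of the first three vertices. Let $C_0$ consist of $i_1'$, $i_2'$ and any $p-b$ elements of $X$. It has value $\kappa$. We show that a hitting set of size $b$ exists if and only if $\eta(C_0)=\kappa$.

For each $A\subseteq X$ of size $p/2$, the coalition $A\cup\{i_1,i_2'\}$ and its complement both have value $\kappa$, so both receive $\kappa$. Hence $\eta$ is constant on $X$. If $A$ is a hitting set of size $b$, then $A\cup\{i_1,i_2\}$ and its complement also have value $\kappa$. The complement receives the same payoff as $C_0$, so $\eta(C_0)=\kappa$.

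Suppose there is no hitting set of size $b$. Let $z$ be $1$ on $i_1',i_2'$, be $-1$ on $i_1,i_2$, and vanish on $X$. A level coalition of value $0$ or $2\kappa$ has $z(C)=0$. Every other level coalition has value $\kappa$ and contains exactly one player from each of $\{i_1,i_1'\}$ and $\{i_2,i_2'\}$. If these were $i_1$ and $i_2$, then $C\cap X$ would be a hitting set of size $b$. So $z(C)\ge0$. Since $z(C_0)=2$, Lemma~\ref{lem:positive} gives $\eta(C_0)>\kappa$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{Wiretap} H.~Aziz, O.~Lachish, M.~Paterson and R.~Savani, Wiretapping a hidden network, in \emph{Proceedings of WINE 2009}, 438--446.
\bibitem{BB} M.~Ba\"iou and F.~Barahona, Network strength games: the core and the nucleolus, \emph{Math. Program.} 180 (2020), 117--136.
\bibitem{Cygan} M.~Cygan, H.~Dell, D.~Lokshtanov, D.~Marx, J.~Nederlof, Y.~Okamoto, R.~Paturi, S.~Saurabh and M.~Wahlstr\"om, On problems as hard as CNF-SAT, \emph{ACM Trans. Algorithms} 12 (2016), Article 41.
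\bibitem{FlowHard} X.~Deng, Q.~Fang and X.~Sun, Finding nucleolus of flow game, \emph{J. Comb. Optim.} 18 (2009), 64--86.
\bibitem{EE} D.~Ebert and A.~Ellerbrock, Nucleolus computation by non-zero-constrained optimization, preprint, 2026.
\bibitem{FT} A.~Frank and \'E.~Tardos, An application of simultaneous Diophantine approximation in combinatorial optimization, \emph{Combinatorica} 7 (1987), 49--65.
\bibitem{GLS} M.~Gr\"otschel, L.~Lov\'asz and A.~Schrijver, \emph{Geometric Algorithms and Combinatorial Optimization}, Springer, 1988.
\bibitem{Labels} F.~H\"orsch, A.~Imolay, R.~Mizutani, T.~Oki and T.~Schwarcz, Problems on group-labeled matroid bases, arXiv:2402.16259, 2024.
\bibitem{KS} J.~Keijsper and A.~Schrijver, On packing connectors, \emph{J. Combin. Theory Ser. B} 73 (1998), 184--188.
\bibitem{Kohlberg} E.~Kohlberg, On the nucleolus of a characteristic function game, \emph{SIAM J. Appl. Math.} 20 (1971), 62--66.
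\bibitem{KT} J.~K\"onemann and J.~Toth, A general framework for computing the nucleolus via dynamic programming, arXiv:2005.10853, 2020.
\bibitem{MP} P.~Liu, H.~Xiao, X.~Chen and Q.~Fang, Matroid packing games: the core and the nucleolus, arXiv:2609.37278, 2026.
\bibitem{LXF} P.~Liu, H.~Xiao and Q.~Fang, The core and the nucleolus of $S$-$T$ transversal games, arXiv:2611.41118, 2026.
\bibitem{Public} T.~Lu, H.~Xiao and Q.~Fang, Flow games with public arcs: the least core and the nucleolus, arXiv:2606.23288, 2026.
\bibitem{MPS} M.~Maschler, B.~Peleg and L.~S.~Shapley, Geometric properties of the kernel, nucleolus, and related solution concepts, \emph{Math. Oper. Res.} 4 (1979), 303--338.
\bibitem{MSW} M.~G.~Millani, R.~Steiner and S.~Wiederrecht, Colouring non-even digraphs, \emph{Electron. J. Combin.} 29(4) (2022), P4.9.
\bibitem{NL} V.~Neumann-Lara, The dichromatic number of a digraph, \emph{J. Combin. Theory Ser. B} 33 (1982), 265--270.
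\bibitem{Schaefer} T.~J.~Schaefer, The complexity of satisfiability problems, in \emph{Proceedings of STOC 1978}, 216--226.
\bibitem{Schmeidler} D.~Schmeidler, The nucleolus of a characteristic function game, \emph{SIAM J. Appl. Math.} 17 (1969), 1163--1170.
\bibitem{Bibranching} A.~Schrijver, Min-max relations for directed graphs, \emph{Ann. Discrete Math.} 16 (1982), 261--280.
\bibitem{Sch} A.~Schrijver, \emph{Combinatorial Optimization: Polyhedra and Efficiency}, Springer, 2003.
\end{thebibliography}

\end{document}
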